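\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{A N\'eron specialization theorem for orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical theorem of N\'eron says that independent points in a family of abelian varieties remain independent in almost every fiber. We prove the dynamical analog for all surjective endomorphisms of $(\PP^1)^g$: in any family over a number field, with a base of any dimension, the Zariski closure of an orbit commutes with specialization at a set of parameters of density one. In particular, marked points in a family of rational functions almost never acquire a new orbit relation. This proves a density form, for a single map, of the bounded height conjecture of DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye.
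\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field and let $A$ be an abelian variety over $K(t_1,\dots,t_m)$. N\'eron \cite{Neron} showed that specialization is injective on the Mordell--Weil group of $A$ for all $t\in\PP^m(K)$ outside a thin set, and hence for a set of $t$ of density one; see \cite[\S11.1]{Serre}. The endomorphism ring of $A$ is preserved in the same sense \cite{Masser,Noot}. Consequently, the smallest algebraic subgroup containing a given point almost never shrinks under specialization. For a self-map $\Phi$ of a variety, the counterpart of this subgroup is the Zariski closure of the orbit
\[
\Orb_\Phi(a):=\{\Phi^n(a)\,:\,n\geq0\},
\]
and one would like to know whether it behaves in the same way.

For one point on $\PP^1$ in a one-parameter family, the question is whether the point can often become preperiodic, and Call and Silverman \cite{CS} answered it with canonical heights. For two points the problem has remained open, even for the simplest relations
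\begin{equation}\label{collision}
f_t^i(a_t)=f_t^j(c_t).
\end{equation}
DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGKNTY} conjectured that, apart from some evident exceptions, the solutions $t$ of (\ref{collision}) have bounded height. This would be an analog of Silverman's refinement \cite{Silverman} of N\'eron's theorem. They proved it when the ratio of the generic canonical heights of $a$ and $c$ is not a power of $\deg f$. Otherwise heights cannot tell the two sides of (\ref{collision}) apart, and they treated particular polynomial families, such as $z^2+t$ with constants $a$ and $c$ of which exactly one is an algebraic integer. Power maps are treated in \cite{AMZ}.

Orbits can also fall onto invariant curves other than the diagonal, and these curves may have arbitrarily large degree. For a fixed polynomial, Nguyen \cite{Nguyen} bounded the height of the points where a curve meets periodic hypersurfaces, but this does not control points which reach such a hypersurface only after many steps. For a fixed endomorphism of $(\PP^1)^g$, Xie and Tucker \cite[Appendix B]{Xie} found an adelic open set of points with dense orbit, provided that there is no invariant rational function; see also \cite{Grand}. There the starting point is free to move in all directions.

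In this paper, we prove the analog of N\'eron's theorem on $(\PP^1)^g$ with no restriction on the maps, the starting point or the base. We first set up the notation. Let $F$ be a finite extension of $K(t_1,\dots,t_m)$, where $m\geq1$. Choose a $K$-variety $B$ with function field $F$ such that the induced map $\pi:B\rightarrow U$ is finite and \'etale over a dense open set $U\subseteq\PP^m$. A \emph{parameter} is a point $b\in B(\Kbar)$ with $\pi(b)\in U(K)$. We denote specialization at $b$ by a subscript, and we shrink $U$ whenever this is convenient. The \emph{upper density} of a set $T$ of parameters is
\[
\overline{\delta}(T):=\limsup_{X\rightarrow\infty}\frac{\#\{t\in\pi(T)\,:\,H(t)\leq X\}}{\#\{t\in\PP^m(K)\,:\,H(t)\leq X\}},
\]
and a statement holds for \emph{almost all} $b$ if the parameters where it fails have upper density zero.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a surjective endomorphism of $(\PP^1)^g$ defined over $F$, let $a\in(\PP^1)^g(F)$, and let $Z$ be the Zariski closure of $\Orb_\Phi(a)$. Then, for almost all $b$, the Zariski closure of $\Orb_{\Phi_b}(a_b)$ is $Z_b$.
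\end{theorem}

The first step is to control the relations (\ref{collision}), for all $i$ and $j$ at once.

\begin{theorem}\label{thm:relations}
Let $f\in F(z)$ have degree at least $2$, and let $a,c\in\PP^1(F)$. Then almost all $b$ have the following property: for all $i,j\geq0$,
\[
f_b^i(a_b)=f_b^j(c_b)\quad\text{implies}\quad f^i(a)=f^j(c).
\]
\end{theorem}

\begin{remark}
We do not bound the height of the exceptional parameters, and the conjecture of \cite{DGKNTY} itself is not proved here. In the generality of Theorem \ref{thm:relations} there is no such bound; see Remark \ref{rmk:sharp}.
\end{remark}

Theorem \ref{thm:main} is new even when the map is constant and only the point moves. We say that $\Phi$ is \emph{split} if $\Phi=f_1\times\dots\times f_g$ for some rational functions $f_i$.

\begin{corollary}\label{cor:points}
Let $\Phi$ be a split endomorphism of $(\PP^1)^g$ over $K$ whose factors have degree at least $2$. Let $\iota:\PP^m\dashrightarrow(\PP^1)^g$ be a rational map over $K$ whose image lies in no proper preperiodic subvariety. Then $\iota(t)$ has a Zariski dense orbit for almost all $t\in\PP^m(K)$.
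\end{corollary}

The theorem also allows one to move dense orbits from $\mathbb{C}$ to $\overline{\mathbb{Q}}$.

\begin{corollary}\label{cor:complex}
Let $\Phi$ be a surjective endomorphism of $(\PP^1)^g$ and let $a$ be a point with Zariski dense orbit, both defined over a finitely generated ring $R\subset\mathbb{C}$. Then some homomorphism $R\rightarrow\overline{\mathbb{Q}}$ takes $(\Phi,a)$ to a pair with Zariski dense orbit.
\end{corollary}

The bad parameters lie on infinitely many hypersurfaces, and our task is to show that finitely many of them account for nearly all the density. Given $\epsilon>0$, we work at one large prime. Outside a set of upper density $\epsilon$, the local dynamics bounds both the time that two orbits need to merge and the period of a curve that carries an orbit. For a fixed map, the first bound is the dynamical cancellation theorem of Bell, Matsuzawa and Satriano \cite{BMS}; for bounds on periods, compare \cite{BGT,PakPeriods}. We then bound the shift $i-j$ by Hilbert irreducibility, which takes the place of canonical heights, and the degrees of invariant curves by a theorem of Pakovich \cite{Pak}. A bound on the iterate is also combined with a density estimate in the work of Hindes \cite{Hindes} on integral points in orbits.

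\section{Orbit relations in families}

We use two standard facts about density. The first is that $\PP^m(K)$ equidistributes in $\PP^m(\mathcal{O}_K/\mathfrak{p}^r)$ for every prime power $\mathfrak{p}^r$; see \cite[\S6]{Peyre}. The second is that thin sets have density zero \cite[\S9.7]{Serre}. In particular, an equation that fails over $F$ fails at almost all $b$. Moreover, a finite $F$-scheme with no $F$-point specializes to one with no $K(b)$-point for almost all $b$. To see this, apply Hilbert's irreducibility theorem to a Galois extension of $K(t_1,\dots,t_m)$ that contains $F$ and splits the scheme. Note also that, in proving a statement for almost all $b$, we may replace $F$ by a finite extension.

Next we describe the local dynamics. Let $E/\mathbb{Q}_p$ be a finite extension with uniformizer $\varpi$ and residue field of order $Q$, and put $n_0:=(Q+1)!$. Suppose that $f\in E(z)$ has good reduction and degree at least $2$, and let $\varphi:=f^{n_0}$. The reduction of $\varphi$ is idempotent on $\PP^1(\mathbb{F}_Q)$. Thus $\varphi$ sends each point of $\PP^1(E)$ into a \emph{fixed disc}, by which we mean a residue class in $\PP^1(E)$ that $\varphi$ maps into itself. We use the coordinate $1/z$ on the class of $\infty$ and the coordinate $z$ on the others. On a fixed disc, $\varphi$ is a power series with integral coefficients, and there are two cases.

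If the linear coefficient is a unit, then $\varphi$ is an isometry of the disc, and we call the disc \emph{indifferent}. Otherwise $\varphi$ multiplies distances by at most $|\varpi|$, and we call the disc \emph{attracting}. It then contains a unique fixed point. Translating the coordinate so that this point is $w=0$, we have
\begin{equation}\label{expansion}
\varphi(w)=\lambda w^e+c_1w^{e+1}+c_2w^{e+2}+\cdots,\qquad\lambda\neq0,\quad|c_j|\leq1.
\end{equation}
We say that $f$ is \emph{$\eta$-regular} over $E$ if it has good reduction, if $2\leq\deg f<p$, and if $|\lambda|\geq\eta$ on every attracting disc.

\begin{lemma}\label{lem:cancel}
Given $E$ and $\eta>0$, there is an $N$ with the following property. If $f$ is $\eta$-regular over $E$, and if $x,y\in\PP^1(E)$ satisfy $f^n(x)=f^n(y)$ for some $n$, then $f^N(x)=f^N(y)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
The points $\varphi(x)$ and $\varphi(y)$ lie in fixed discs, and these discs coincide because the orbits merge. If the disc is indifferent, then $\varphi(x)=\varphi(y)$. Suppose that it is attracting. After a number of steps that depends only on $E$ and $\eta$, our points have coordinates $w_0$ and $w_0'$ in the region $|w|<\eta$. There (\ref{expansion}) reads $\varphi(w)=\lambda w^eu(w)$, with
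\begin{equation}\label{unit}
|u(w)-1|<1\qquad\text{and}\qquad|u(w)-u(w')|\leq|w-w'|/\eta.
\end{equation}
In particular, $0$ has no other preimage in this region, so we may assume that $w_0w_0'\neq0$.

Let $w_j$ and $w_j'$ be the iterates under $\varphi$, and put $\rho_j:=w_j'/w_j$. Then
\[
\rho_{j+1}=\rho_j^e\cdot u(w_j')/u(w_j),
\]
and $\rho_j=1$ for large $j$. Hence $\rho_0$ is a unit whose residue has order dividing a power of $e$. This order is less than $Q$, so it divides $e^Q$, and $|\rho_Q-1|<1$.

Now suppose that $0<|\rho_j-1|<1$. The integer $e$ is a product of local degrees of $f$, so $p\nmid e$ and $|\rho_j^e-1|=|\rho_j-1|$. By (\ref{unit}),
\[
|u(w_j')/u(w_j)-1|\leq|w_j|\,|\rho_j-1|/\eta<|\rho_j-1|.
\]
Therefore $|\rho_{j+1}-1|=|\rho_j-1|$, and the sequence never reaches $1$. We conclude that $\rho_Q=1$.
\end{proof}

A single choice of $E$ and $\eta$ serves for nearly all members of a family.

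\begin{lemma}\label{lem:regular}
Let $f_1,\dots,f_g\in F(z)$ have degree at least $2$, and let $\epsilon>0$. There are a prime $\mathfrak{p}$ of $K$, an embedding $\Kbar\subset\overline{K}_\mathfrak{p}$, a finite extension $E/K_\mathfrak{p}$ containing $K(b)$ for every parameter $b$, and an $\eta>0$, such that all the maps $(f_i)_b$ are $\eta$-regular over $E$ for $b$ outside a set of upper density less than $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Write each $f_i$ as a pair of binary forms. Choose a nonzero $D\in\mathcal{O}_K[t_1,\dots,t_m]$ such that their coefficients, and the inverses of their resultants, are integral over $\mathcal{O}_K[t_1,\dots,t_m,1/D]$. If $t=\pi(b)$ is $\mathfrak{p}$-integral and $D(t)$ is a $\mathfrak{p}$-adic unit, then every $(f_i)_b$ has good reduction. The proportion of $\PP^m(\mathcal{O}_K/\mathfrak{p})$ where this condition fails is $O(1/N\mathfrak{p})$. Fix a prime $\mathfrak{p}$ for which the proportion is less than $\epsilon/2$ and whose residue characteristic exceeds every $\deg f_i$. Fix an embedding, and let $E$ be the compositum of the finitely many extensions of $K_\mathfrak{p}$ of degree at most $\deg\pi$. This determines $n_0$.

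Consider the fixed points in $\PP^1(\Fbar)$ of the maps $f_i^{n_0}$. At each of them, and in each of the coordinates $z$ and $1/z$ in which it is finite, take the leading coefficient of the map as in (\ref{expansion}). We get a finite set $\Lambda\subset\Fbar^*$. Let $B'\rightarrow B$ be a finite cover over which all these fixed points are defined. After shrinking $U$, every leading coefficient of $(f_i)_b^{n_0}$ at a fixed point has the form $\lambda(b')$, with $\lambda\in\Lambda$ and $b'$ above $b$.

Choose a nonzero polynomial $D'$ such that $1/\lambda$ is integral over $\mathcal{O}_K[t_1,\dots,t_m,1/D']$ for all $\lambda\in\Lambda$. For any $r>0$, the numbers $|\lambda(b')|$ are then bounded away from zero when $t$ is $\mathfrak{p}$-integral and $|D'(t)|\geq r$. The zeros of $D'$ in $\mathcal{O}_\mathfrak{p}^m$ have Haar measure zero. Hence, by equidistribution, the $\mathfrak{p}$-integral $t$ with $|D'(t)|<r$ have density less than $\epsilon/2$ once $r$ is small.
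\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Fix $\epsilon>0$. By Lemmas \ref{lem:cancel} and \ref{lem:regular}, there is an $N$ such that, for all $b$ outside a set of upper density less than $\epsilon$,
\begin{equation}\label{cancel}
f_b^n(x)=f_b^n(y)\quad\text{implies}\quad f_b^N(x)=f_b^N(y)\qquad\text{for }x,y\in\PP^1(K(b)).
\end{equation}
Since $\epsilon$ is arbitrary, it suffices to prove the theorem for almost all $b$ satisfying (\ref{cancel}).

Suppose that $f_b^i(a_b)=f_b^j(c_b)$, and assume by symmetry that $i\geq j$. If $j>N$, then (\ref{cancel}) gives the same relation with exponents $(N+i-j,N)$, and if that relation holds over $F$, so does the original one. We may therefore assume that $j\leq N$. Thus it is enough to fix one point $P=f^j(c)$ and to show, for almost all $b$ satisfying (\ref{cancel}) and for all $i$, that
\begin{equation}\label{target}
f_b^i(a_b)=P_b\quad\text{implies}\quad f^i(a)=P.
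\end{equation}
For $i$ in any finite set this is clear.

Suppose first that $P$ is periodic, and let $i>N$. Choose $P'$ in the cycle of $P$ with $f^i(P')=P$. If $f_b^i(a_b)=P_b$, then $f_b^N(a_b)=f_b^N(P_b')$ by (\ref{cancel}). There are only finitely many choices of $P'$, so for almost all $b$ this forces $f^N(a)=f^N(P')$. Hence $f^i(a)=P$.

Suppose now that $P$ is not periodic. We claim that $P\notin f^k(\PP^1(F))$ for some $k$. If not, choose $P_k\in\PP^1(F)$ with $f^k(P_k)=P$ for each $k$. These points are distinct, since $P$ is not periodic. The field $F$ is finitely generated, so Moriwaki \cite{Moriwaki} provides a height $h$ on $\PP^1(F)$ which has the Northcott property and satisfies $h\circ f=(\deg f)\,h+O(1)$. The last relation shows that $h(P_k)$ is bounded, a contradiction.

For this $k$, Hilbert irreducibility gives $P_b\notin f_b^k(\PP^1(K(b)))$ for almost all $b$. At such a parameter, $f_b^i(a_b)=P_b$ is possible only for $i<k$, and (\ref{target}) follows.
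\end{proof}

\begin{remark}\label{rmk:sharp}
The exceptional set in Theorems \ref{thm:main} and \ref{thm:relations} can be Zariski dense. Let $F=\mathbb{Q}(t)$, $f(z)=z^2+1$, $a=t$ and $c=0$. The two orbits are disjoint over $F$, but they meet whenever $t$ belongs to the infinite set $\Orb_f(0)$.
\end{remark}

\begin{remark}
Applied to the critical points of $f$, Theorem \ref{thm:relations} shows that $f_b$ has the same critical orbit relations as $f$ for almost all $b$. In degree two, these relations decide whether the geometric iterated monodromy group is the full automorphism group of the binary tree \cite{Pink}. This property therefore passes from $f$ to almost all $f_b$, which is the density form of an application proposed in \cite[\S1]{DGKNTY}.
\end{remark}

\section{Invariant curves in families}

A rational function of degree $d\geq2$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. The other maps of degree at least $2$ are \emph{non-exceptional}. A map is exceptional exactly when it is postcritically finite and its orbifold has Euler characteristic zero, and the property is unchanged by iteration and by semiconjugacy; see \cite{Milnor} and \cite[\S2]{Pak}.

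If $f\in F(z)$ is non-exceptional, then so is $f_b$ for almost all $b$. Indeed, an infinite critical orbit stays infinite by Theorem \ref{thm:relations}, while a postcritically finite map has the same ramification portrait throughout an open subset of $B$.

We also record the shape of an orbit closure. Let $\Phi$ be a finite surjective endomorphism of a variety, and let $x$ be a point. The closures of the tails of $\Orb_\Phi(x)$ stabilize, and $\Phi$ permutes the components of the stable set cyclically. So there are $k$ and $n$ such that the sets
\begin{equation}\label{cycle}
Z_r:=\overline{\{\Phi^{k+r+nj}(x)\,:\,j\geq0\}},\qquad0\leq r<n,
\end{equation}
are geometrically irreducible, have the same dimension, and form a cycle under $\Phi$. Moreover, a dense orbit is dense along every arithmetic progression of indices.

The goal of this section is the following case of Theorem \ref{thm:main}.

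\begin{proposition}\label{prop:pairs}
Let $f_1,f_2\in F(z)$ be non-exceptional, and suppose that $(a,c)\in(\PP^1)^2(F)$ has a dense orbit under $f_1\times f_2$. Then $(a_b,c_b)$ has a dense orbit for almost all $b$.
\end{proposition}

We need to bound the period and the degree of a curve that carries an orbit. For the degree we use the following consequence of \cite[Theorem 1.1]{Pak}.

\begin{theorem}[Pakovich]\label{thm:pak}
For every $d\geq2$ there is a constant $C(d)$ with the following property. Let $\psi\in\mathbb{C}(z)$ be non-exceptional of degree $d$, and suppose that $A\circ X=X\circ\psi$ for non-constant $A,X\in\mathbb{C}(z)$. Then $X=X_0\circ\psi^k$, where $k\geq0$ and $\deg X_0\leq C(d)$.
\end{theorem}

For the period we return to the local field $E$.

\begin{lemma}\label{lem:period}
There is an $N\geq1$, depending only on $E$, with the following property. Let $f_1,f_2\in E(z)$ have good reduction and degree at least $2$, and let $x,y\in\PP^1(E)$ have infinite orbits under $f_1$ and $f_2$ respectively. If the orbit of $(x,y)$ under $f_1\times f_2$ is not dense, then the curves \textup{(\ref{cycle})} are invariant under $f_1^N\times f_2^N$.
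\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:period}]
Put $\Psi:=f_1^{n_0}\times f_2^{n_0}$. Moving along the orbit, we may assume that $x$ and $y$ lie in fixed discs and that $(x,y)$ lies on one of the curves (\ref{cycle}), say $V$. It suffices to show that $V$ is invariant under an iterate of $\Psi$ that depends only on $E$. Choose $n$ with $\Psi^n(V)=V$, and note that $V$ is neither a horizontal nor a vertical line.

On an indifferent disc, rescale the coordinate by $\varpi$. The map becomes a restricted power series over $\mathcal{O}_E$ whose reduction is an invertible affine map. Its $Q(Q-1)$-th iterate is congruent to the identity modulo $\varpi$, and passing to the $p$-th iterate raises the modulus by at least one power of $\varpi$. So there is an $N_1$, depending only on $E$, for which the $N_1$-th iterate is congruent to the identity modulo $p^2$. By \cite[Theorem 1]{Poonen}, the orbits of that iterate are analytic functions of the index $j\in\mathbb{Z}_p$.

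If both discs are indifferent, the analytic arc $j\mapsto\Psi^{N_1j}(x,y)$ meets $V$ for infinitely many $j$. It therefore lies in $V$, and $\Psi^{N_1}(V)=V$.

Suppose that $x$ is attracted to a fixed point $\xi$ and that $y$ lies in an indifferent disc. For each $j$, the points $\Psi^{nN_1(j+p^k)}(x,y)\in V$ converge to $(\xi,f_2^{n_0nN_1j}(y))$ as $k\rightarrow\infty$. Then $V$ contains infinitely many points of a vertical line, which is impossible. The same applies with $x$ and $y$ interchanged.

It remains to treat an orbit converging to a fixed point $o$ of $\Psi$. In Koenigs or B\"ottcher coordinates \cite[\S3]{RL}, normalized to be tangent to the identity and hence defined over $E$, we have
\[
\Psi(X,Y)=(\lambda X^e,\lambda'Y^{e'})
\]
near $o$, with $|\lambda|<1$ if $e=1$. The curve $V$ has finitely many branches at $o$. After replacing $n$ by a multiple, one branch $\Gamma$ is mapped to itself by $\Psi^n$ and contains infinitely many points of the orbit. Take a primitive parametrization of $\Gamma$,
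\[
X=T^s,\qquad Y=c\,T^rv(T),\qquad v(0)=1.
\]
Then $\Psi^n$ acts on $\Gamma$ by $T\mapsto\rho T^{e^n}$ for some $\rho\neq0$, and $|\rho|<1$ if $e=1$. Comparing $Y$-coordinates, we find that $e=e'$ and
\[
v(T)^{e^n}=v(\rho T^{e^n}).
\]
If $v\neq1$, its first non-constant term shows that $e=1$ and that $\rho$ is a root of unity, a contradiction. Hence $v=1$ and $\gcd(r,s)=1$. Thus $\Gamma$ is the level curve $\kappa=\kappa_0$ of the function $\kappa:=Y^s/X^r$. We have $\kappa_0\in E^*$, since $\Gamma$ contains points of the orbit.

Now $\kappa\circ\Psi=\nu\kappa^e$, where $\nu=\lambda'^s/\lambda^r\in E^*$. The sequence defined by $\kappa_{j+1}=\nu\kappa_j^e$ is periodic, and the ratios $\zeta_j:=\kappa_{j+1}/\kappa_j$ satisfy $\zeta_{j+1}=\zeta_j^e$. Their product over one period is $1$, so they are roots of unity in $E$. If $E$ contains $w$ roots of unity, the sequence $\kappa_j$ therefore has period at most $w$. It follows that $\Psi^{w!}$ maps $\Gamma$ to itself, and so $\Psi^{w!}(V)=V$. The lemma holds with $N=n_0N_1\,w!$.
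\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Fix $\epsilon>0$, take $E$ from Lemma \ref{lem:regular} and $N$ from Lemma \ref{lem:period}, and put $\varphi:=f_1^N$ and $\gamma:=f_2^N$. Discard the set of upper density less than $\epsilon$ in Lemma \ref{lem:regular}. Discarding a further set of density zero, we may assume that $\varphi_b$ and $\gamma_b$ are non-exceptional and, by Theorem \ref{thm:relations}, that $a_b$ and $c_b$ have infinite orbits. Call a remaining parameter \emph{bad} if the orbit of $(a_b,c_b)$ is not dense. It suffices to show that the bad parameters have density zero.

\smallskip
\emph{Step 1: a curve of bounded degree.} Let $b$ be bad. By Lemma \ref{lem:period}, some point $(\varphi_b^i(a_b),\gamma_b^i(c_b))$ lies on an irreducible curve $V$ that is invariant under $\varphi_b\times\gamma_b$ and dominates both factors. Let $X$ and $Y$ be the coordinate functions on the normalization of $V$, and let $\psi$ be the induced endomorphism. Then
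\begin{equation}\label{semi}
X\circ\psi=\varphi_b\circ X,\qquad Y\circ\psi=\gamma_b\circ Y.
\end{equation}
Since $\deg\psi=\deg\varphi\geq2$, the genus is at most one. It is zero because $\varphi_b$ is not a Latt\`es map. So $\psi$ is a rational function, and it is non-exceptional by (\ref{semi}).

By Theorem \ref{thm:pak}, we have $X=X_0\circ\psi^k$ and $Y=Y_0\circ\psi^l$, where $X_0$ and $Y_0$ have degree at most $C:=C(\deg\varphi)$. As $\psi$ is surjective, $X_0$ and $Y_0$ also satisfy (\ref{semi}). Hence $W:=(X_0,Y_0)(\PP^1)$ is an invariant curve of bidegree at most $(C,C)$. If our point is $(X(s),Y(s))$, then
\[
\big(\varphi_b^{i+l}(a_b),\gamma_b^{i+k}(c_b)\big)=(X_0,Y_0)\big(\psi^{k+l}(s)\big).
\]
Thus $W$ meets $\Orb_{\varphi_b}(a_b)\times\Orb_{\gamma_b}(c_b)$.

\smallskip
\emph{Step 2: the curve comes from the generic fiber.} Let $M_1,\dots,M_r$ be the monomials of bidegree $(C,C)$, and choose homogeneous lifts of $\varphi$ and $\gamma$. Since $(a,c)$ has a dense orbit under $\varphi\times\gamma$, there are $n_1,\dots,n_r$ such that the bihomogeneous form
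\[
\Delta:=\det\big(M_u\circ(\varphi\times\gamma)^{n_v}\big)_{1\leq u,v\leq r}
\]
does not vanish at $(a,c)$. A nonzero form of bidegree $(C,C)$ that vanishes on $W$ gives a linear relation among the rows of the specialized matrix at each point of $W$. Hence $\Delta_b$ vanishes on $W$.

Extend $F$ so that the components of $\{\Delta=0\}$ are geometrically irreducible. After shrinking $U$, their specializations are the components of $\{\Delta_b=0\}$. We may also assume that a component is invariant and dominates both factors whenever one of its specializations has these properties. So we are reduced to the following statement. If $\mathcal{W}$ is a geometrically irreducible curve over $F$, invariant under $\varphi\times\gamma$ and dominating both factors, then
\begin{equation}\label{miss}
\mathcal{W}_b\cap\big(\Orb_{\varphi_b}(a_b)\times\Orb_{\gamma_b}(c_b)\big)=\varnothing\qquad\text{for almost all }b.
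\end{equation}

\smallskip
\emph{Step 3: reduction to Theorem \ref{thm:relations}.} The corresponding intersection over $F$ is empty. For suppose that $(\varphi^i(a),\gamma^j(c))\in\mathcal{W}$, say with $i\geq j$. Then the whole orbit of $(\varphi^j(a),\gamma^j(c))$ lies on the curve $(\varphi^{i-j}\times\mathrm{id})^{-1}(\mathcal{W})$, contrary to density.

As in Step 1, and after extending $F$, parametrize $\mathcal{W}$ by $X,Y\in F(z)$ with $X\circ\psi=\varphi\circ X$ and $Y\circ\psi=\gamma\circ Y$. Recall that two points lie in the same \emph{grand orbit} if their orbits meet. The set $X^{-1}(\Orb_\varphi(a))\subset\PP^1(\Fbar)$ meets at most $\deg X$ grand orbits of $\psi$, because any finite number of its points can be moved into a single fiber of $X$ by suitable iterates of $\psi$. Choose representatives $\alpha_u\in X^{-1}(\Orb_\varphi(a))$ of these grand orbits. Choose $\beta_v\in Y^{-1}(\Orb_\gamma(c))$ in the same way, and extend $F$ so that all these points are rational. By the previous paragraph, the $\psi$-orbits of $\alpha_u$ and $\beta_v$ are disjoint for all $u$ and $v$. By Theorem \ref{thm:relations}, they remain disjoint for almost all $b$.

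Suppose that (\ref{miss}) fails at such a $b$. Shrinking $U$, we may assume that all our maps keep their degrees at $b$ and that $(X_b,Y_b)$ parametrizes $\mathcal{W}_b$. Then some $s\in\PP^1(\Kbar)$ satisfies $X_b(s)=\varphi_b^i(a_b)$ and $Y_b(s)=\gamma_b^j(c_b)$. Extend evaluation at $b$ to a place of $\Fbar$ with values in $\Kbar$. Our maps have good reduction at this place, so $s$ is the reduction of a point of $X^{-1}(\varphi^i(a))$. Hence $s$ lies in the grand orbit of some $(\alpha_u)_b$. Likewise, it lies in the grand orbit of some $(\beta_v)_b$. This contradiction proves (\ref{miss}).
\end{proof}

\section{Exceptional maps and orbit closures}

The remaining maps come from algebraic groups, where the classical specialization theorems are available. Let $G=G_1\times\dots\times G_g$ over $F$, where each $G_i$ is $\Gm$ or an elliptic curve, and let $\Gamma_i\subset G_i(F)$ be finitely generated subgroups. Then the following hold for almost all $b$.
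\begin{enumerate}
\item[(S1)] Specialization is injective on every $\Gamma_i$.
\item[(S2)] Every homomorphism $G_b\rightarrow(G_i)_b$ over $\Kbar$ has a nonzero multiple that is the specialization of a homomorphism $G\rightarrow G_i$ over $\Fbar$.
\end{enumerate}
Here (S1) is N\'eron's theorem, in the form given in \cite[\S11.1]{Serre} for extensions of abelian varieties by tori. Statement (S2) concerns only the elliptic factors. It follows from Faltings's theorem on endomorphisms and the fact that the $\ell$-adic Galois image is unchanged outside a thin set; see \cite[\S10.6]{Serre} and \cite[\S1]{Noot}. In both cases one passes from $K(t_1,\dots,t_m)$ to $F$ by restriction of scalars.

\begin{proposition}\label{prop:groups}
Let $\Phi=f_1\times\dots\times f_g$ be defined over $F$, where the $f_i$ are either all exceptional or all of degree one. If $a\in(\PP^1)^g(F)$ has a dense orbit, then so does $a_b$ for almost all $b$.
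\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:groups}]
We extend $F$ freely. Suppose first that the degrees are one. After a change of coordinates, each $f_i$ is either $z+1$ or $\mu_iz$. The orbit is dense exactly when no coordinate of $a$ is fixed, at most one $f_i$ is $z+1$, and the $\mu_i$ are multiplicatively independent. By (S1), these conditions persist for almost all $b$.

Suppose now that the $f_i$ are exceptional. There are groups $G_i$ as above, non-constant maps $\theta_i:G_i\rightarrow\PP^1$, and maps $\Psi_i:G_i\rightarrow G_i$, each an isogeny followed by a translation, such that $\theta_i\circ\Psi_i=f_i\circ\theta_i$; see \cite{Milnor}. The image of $\theta_i$ omits only periodic points. So $a$ lifts to a point $P\in G(F)$, whose orbit under $\Psi:=\prod\Psi_i$ is dense. It suffices to show that $P_b$ has a dense orbit.

We may assume that all endomorphisms of $G$ are defined over $F$. The orbit of $P$ lies in the $\End(G)$-module $\Gamma$ generated by $P$ and $\Psi(0)$, which is a finitely generated group. Let $\Gamma_i$ be the finitely generated group spanned by the images of $\Gamma$ under $\Hom(G,G_i)$, and let $b$ satisfy (S1) and (S2).

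By the Mordell--Lang theorem for semiabelian varieties \cite{Vojta}, the closure of the orbit of $P_b$ is a finite union of cosets of connected algebraic subgroups. If it is not $G_b$, then by (\ref{cycle}) there are $k\geq0$ and $n\geq1$ such that all the points $\Psi_b^{k+nj}(P_b)$ lie in one coset of a proper connected subgroup. Such a subgroup is killed by a nonzero homomorphism to one of the factors. By (S2), we may take this homomorphism to be $\chi_b$, with $0\neq\chi\in\Hom(G,G_i)$. Then (S1) gives
\[
\chi\big(\Psi^{k+nj}(P)-\Psi^k(P)\big)=0\qquad\text{for all }j\geq0,
\]
which contradicts the density of the orbit of $P$.
\end{proof}

To assemble the cases, we use the description of invariant subvarieties that goes back to Medvedev and Scanlon \cite{MS}. For the form below, see \cite[Appendix B]{Xie}, together with \cite[Lemma 2.1]{Zhong} for the factors of degree one.

\begin{theorem}\label{thm:split}
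Let $\Phi$ be a surjective split endomorphism of $(\PP^1)^g$ over an algebraically closed field of characteristic zero. Sort its factors into three groups: those of degree one, the exceptional ones, and the non-exceptional ones. Then every irreducible invariant subvariety is a product $V_1\times V_2\times V_3$ with respect to this grouping. Moreover, if every projection of $V_3$ to one or two coordinates is surjective, then $V_3$ is the full product of the non-exceptional factors.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Some iterate $\Phi^n$ is split, and the orbit of $a$ is the union of $n$ orbits of $\Phi^n$. We may therefore assume that $\Phi$ is split.

Suppose first that the orbit of $a$ is dense. For almost all $b$, each factor of $\Phi_b$ belongs to the same group as the corresponding factor of $\Phi$. By Proposition \ref{prop:groups}, Theorem \ref{thm:relations} and Proposition \ref{prop:pairs}, we may also assume that the orbit of $a_b$ has dense projection to the first group of coordinates, to the second group, and to any one or two coordinates of the third. Let $V$ be one of the varieties (\ref{cycle}) attached to $a_b$. Then $V$ is invariant under an iterate of $\Phi_b$, and all these projections of $V$ are surjective. By Theorem \ref{thm:split}, we get $V=(\PP^1)^g$.

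In general, write $Z$ as the union of the first $k$ points of the orbit and the varieties $Z_0,\dots,Z_{n-1}$ of (\ref{cycle}). Let $e$ be the common dimension of the $Z_r$. After shrinking $U$, the set $Z_b$ decomposes in the same way, each $(Z_r)_b$ is irreducible of dimension $e$, and
\begin{equation}\label{contain}
\overline{\{\Phi_b^{k+r+nj}(a_b)\,:\,j\geq0\}}\subseteq(Z_r)_b.
\end{equation}
If $e=0$, we are done. Otherwise choose $e$ coordinates onto which $Z$ projects surjectively. By the dense case, the orbit of $a_b$ has dense projection to these coordinates for almost all $b$. The left side of (\ref{contain}) then has dimension at least $e$, so equality holds for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
Regard $\iota$ as a point $a$ over $F=K(t_1,\dots,t_m)$, and form $Z_0$ as in (\ref{cycle}). The periodic points of $\Phi$ are dense in $Z_0$ by \cite[Theorem 5.1]{Fakhruddin}, and they are defined over $\Kbar$. Hence $Z_0$ is defined over $\Kbar$. The image of $\iota$ therefore lies in a component of $\Phi^{-k}(Z_0)$, and every such component is preperiodic. By hypothesis, $Z_0=(\PP^1)^g$, and Theorem \ref{thm:main} applies.
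\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
Let $F$ be the fraction field of $R$. If $F$ is a number field, there is nothing to prove. Otherwise take $K=\mathbb{Q}$ and shrink $U$ until the generators of $R$ are regular on $B$. By Theorem \ref{thm:main}, evaluation at almost any parameter has the required property.
\end{proof}

It is natural to ask whether Theorem \ref{thm:main} holds for endomorphisms of $\PP^N$. Our proof uses one-dimensional dynamics in Lemmas \ref{lem:cancel} and \ref{lem:period} and in Theorem \ref{thm:pak}, and we do not know substitutes for these in general.

\end{document}
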